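# Entire translating graphs over Cartan–Hadamard manifolds without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Cartan–Hadamard surface with $K\le-\kappa/(r^2\log r)$ near infinity, for some $\kappa>0$, carries entire translating graphs of every speed. No symmetry or lower curvature bound is needed. In all dimensions we prove existence under pinched negative curvature, for small speeds, and for all speeds if the curvature tends to $-\infty$. We also find the sharp radial curvature condition for bounded solutions.

## 1. Introduction

Let $N$ be a Cartan–Hadamard manifold of dimension $n\ge2$ with sectional curvature $K$. Let $r$ be the distance from a point $o$, and let $c>0$. The graph of $u$ in $N\times\mathbb R$ translates with speed $c$ under mean curvature flow exactly when
$$\operatorname{div}\frac{\nabla u}{W}=\frac cW,\qquad W=\sqrt{1+|\nabla u|^2}.\tag{T}$$
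A solution on all of $N$ is called *entire*. For smooth $a\ge0$, let $f_a$ solve $f''=a^2f$, $f(0)=0$, $f'(0)=1$.

### Previous results

Entire solutions exist on $\mathbb R^n$ [AW, CSS] and on rotationally symmetric Cartan–Hadamard manifolds [LM]. Without symmetry, the best results I know are those of Casteras, Heinonen, Holopainen and de Lira [CHHL]. They obtain an entire solution in three situations.

1. If $K\le-a(r)^2$ on radial planes, $a'/a^2\to0$ and $\int^\infty f_a/f_a'<\infty$, there is a bounded solution (their Theorem 1.1). For $a=r^\beta$ this requires $\beta>1$.
2. The manifold is asymptotically rotationally symmetric, in a sense that forces the difference of the upper and lower curvature bounds to tend to zero.
3. The metric satisfies implicit conditions on a formal expansion of the solution. These are verified for two explicit families of surfaces (their Corollaries 1.2 and 1.3).

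### New results

**Theorem 1.** *Let $N$ be a Cartan–Hadamard surface such that*
$$\int_0^\infty t\,|K(\gamma(t))|\,dt=\infty\quad\text{for every geodesic ray }\gamma.\tag{H}$$
*Then, for every $c>0$, equation (T) has infinitely many entire solutions modulo additive constants.*

Condition (H) holds if $K\le-\kappa/(r^2\log r)$ outside a compact set. Thus the curvature, which in item 1 must blow up faster than quadratically, may now decay faster than quadratically. Theorem 1 covers every Cartan–Hadamard surface with $K\le-1$, and both families in item 3. Its conclusion fails for $\mathbb R^2$, where $\nabla u$ is determined up to horizontal translation [SX, W], only if one also identifies translates; we make no claim that (H) is necessary.

**Theorem 2.** *For $n\ge2$ and $\Lambda\ge1$ there is $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. Suppose that*
$$-\Lambda^2a(r)^2\le K\le-a(r)^2$$
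*outside a compact set, where $a>0$ and $a'/a^2\to0$. If $c<\varepsilon\liminf_{r\to\infty}a(r)$, then (T) has an entire solution.*

So every Cartan–Hadamard manifold of pinched negative curvature has entire solutions for all small speeds. If $a\to\infty$, however slowly, all speeds occur. The pinching constant is arbitrary.

**Theorem 3.** *Let $c>0$.*

*(i) Suppose $\operatorname{Ric}(\nabla r,\nabla r)\le-a(r)^2$ and $I=\int_0^\infty f_a/f_a'<\infty$. Then (T) has a unique entire solution tending to $0$ at infinity, and $-cI\le u\le0$. Moreover, $I<\infty$ whenever $\int^\infty dt/a<\infty$.*

*(ii) If $\operatorname{Ric}(\nabla r,\nabla r)\ge-(n-1)b(r)^2$ and $\int_0^\infty f_b/f_b'=\infty$, then no entire solution is bounded above.*

Part (i) removes the hypothesis $a'/a^2\to0$ from [CHHL, Theorem 1.1] and weakens its sectional bound to a Ricci bound. Part (ii), applied to model manifolds, shows that the remaining hypothesis is sharp.

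We do not settle existence on an arbitrary Cartan–Hadamard manifold, or whether the speed restriction in Theorem 2 is needed when $n\ge3$. The solutions in Theorems 1 and 2 are not claimed to be bounded below.

### Methods

Theorem 1 follows the scheme of Collin and Rosenberg [CR], also used in [GR, FR], of enlarging ideal Scherk graphs one quadrilateral at a time. Their existence criteria use explicit flux identities. For (T) the flux involves the unknown quantity $\int c/W$, and we use a rigidity lemma and a shooting argument instead. Other translators with infinite boundary values appear in [GHLM, HMW].

Theorem 2 rests on solving the Poisson equation with a uniform gradient bound when the source does not decay.

## 2. Preliminaries and proof of Theorem 3

Equation (T) is equivalent to $\mathcal Mu=c$, where
$$\mathcal Mu=\Delta u-W^{-2}\nabla^2u(\nabla u,\nabla u).$$
The coefficient matrix has eigenvalues $1,\dots,1,W^{-2}$. We use three standard facts.

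**(P1)** If $\mathcal Mu\ge\mathcal Mv$ on a bounded domain, then $u-v$ attains its maximum on the boundary.

**(P2)** A locally bounded sequence of solutions has a subsequence converging smoothly on compact sets. This follows from the gradient estimate [CHH, Lemma 2.3].

**(P3)** The Dirichlet problem for (T) on $B(o,R)$ is solvable for all continuous data; see [Z]. Indeed, for smooth data $\varphi$ and large $\lambda$, the functions $\varphi\pm\lambda(R^2-r^2)$ are global barriers, so the gradient estimate and the Leray–Schauder method [GT] apply. Continuous data follow by approximation.

We also need radial subsolutions. Suppose $\Delta r\ge1/q(r)$, where $q$ is smooth, $q(0)=0$, $q'(0)=1$, and $q>0$ on $(0,\infty)$. Let $p$ be the regular solution of the bowl equation (compare [LM])
$$\frac{p'}{1+p^2}+\frac pq=c,\qquad p(0)=0.\tag{1}$$
It is positive and exists for all $r>0$, because $p'>0$ where $p=0$ and $p'<0$ where $p>cq$. The function $V=\int_0^rp$ satisfies $\mathcal MV\ge c$ on $N$.

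**Proof of Theorem 3.** (i) Put $q=f_a/f_a'$, so that $q'=1-a^2q^2$. Since $\nabla^2r\ge0$, we have $|\nabla^2r|^2\le(\Delta r)^2$. The Riccati equation then gives $y'\le1-a^2y^2$ for $y=1/\Delta r$ along rays from $o$. Hence $\Delta r\ge1/q$.

Multiplying (1) by $p$ and integrating gives $\int_0^Rp^2/q\le c\int_0^Rp$. By Cauchy–Schwarz, $\int_0^Rp\le c\int_0^Rq$. Thus $V(\infty)\le cI$. The solutions on $B(o,R)$ with zero boundary values lie between $V-V(\infty)$ and $0$. Now (P2) gives existence and (P1) gives uniqueness.

For the last assertion, $(q^2/2)'=q-a^2q^3$ gives $\int_{t_0}^Ra^2q^3\le\int_{t_0}^Rq+C$. The arithmetic–geometric mean inequality gives $q\le\frac13a^2q^3+\frac2{3a}$. Together these yield $\int_{t_0}^Rq\le\int_{t_0}^R1/a+C$.

(ii) Put $q=f_b/f_b'$. Then $q'\le1$ and $\Delta r\le(n-1)/q$, so $U=\frac cn\int_0^rq$ satisfies $\mathcal MU\le c$. By (P1),
$$\max_{\partial B(o,R)}u\ge u(o)+U(R)\to\infty.\qquad∎$$

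## 3. Proof of Theorem 1

In this section $n=2$ and (H) holds.

### 3.1. Ideal polygons

The following consequences of (H) are classical in spirit; compare [EO].

**(G1)** *Distinct ideal points are joined by a unique geodesic, which depends continuously on them.*

The polar area element is at least $r\,dr\,d\theta$, so every sector at $o$ has infinite total absolute curvature. That of a geodesic triangle is at most $\pi$. Hence segments whose endpoints converge to distinct ideal points cannot leave every compact set. They therefore subconverge to a geodesic joining those points. It is unique because (H) excludes flat strips.

**(G2)** *Asymptotic rays can be parametrized so that their distance tends to zero.*

The Busemann flow is $C^1$, and its differential along horocycles is given by the bounded Jacobi fields [HI]. Such a field $j>0$ is nonincreasing and satisfies $j(0)-j(\infty)=\int_0^\infty t|K|j\,dt$. So $j(\infty)=0$ by (H). By dominated convergence, the lengths of horocyclic arcs tend to zero under the flow.

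A *polygon* will mean an open ideal geodesic polygon $\Omega$ with an even number of sides, at least four, labelled alternately $+$ and $-$. Let $\Gamma^\pm$ be the union of the $\pm$ sides, and $H^\pm$ the union of the open half-planes beyond them.

Distinct $+$ sides have no common endpoint, so they are a positive distance apart. By (G2):

- $\overline\Omega$ is exhausted by compact convex sets $\Omega_T$, obtained by cutting off the vertices with segments whose lengths tend to zero as $T\to\infty$;
- $\{x\in\overline\Omega:d(x,\Gamma^+)\ge d_0\}$ is compact for every $d_0>0$.

### 3.2. Limit solutions

We use Miranda's generalized solutions [Gi, Z], keeping track also of their normals.

Let $u_j$ be solutions on balls exhausting $N$. Let $E_j=\{z<u_j(x)\}$ and
$$\nu_j=(X_j,h_j)=(\nabla u_j,1)/W_j.$$
The field $e^{cz}(-X_j,h_j)$ is divergence free. Hence $E_j$ and its vertical translates locally minimize perimeter in Ilmanen's metric $e^{cz}(g_N+dz^2)$.

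In dimension three, any sequence of local perimeter minimizers subconverges to a minimizer, and the boundaries converge smoothly with multiplicity one [Gi]. Applied to vertical translates, this bounds the curvature of the graphs, and their area per unit height, over compact subsets of $N$.

The function $h_j$ is a positive solution of the Jacobi equation on the graph. Harnack's inequality and interior estimates therefore bound the tangential gradient of $\log h_j$. Up to sign, that gradient is the normal derivative of the unit normal to the foliation by vertical translates. The tangential derivatives of this normal are bounded by the curvature. So the $\nu_j$ are locally uniformly Lipschitz; compare [So].

Along a subsequence, then, $\nu_j\to\nu=(X,h)$ locally uniformly, and $E_j$ converges to the subgraph $E$ of a function $u:N\to[-\infty,\infty]$. We call $u$, together with its *field* $\nu$, a *limit solution*. By a diagonal argument, limit solutions form a sequentially compact class. They have the following properties.

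**(L1)** The field $\nu$ is locally Lipschitz, $|\nu|=1$, $h\ge0$, and $\operatorname{div}X=ch$.

**(L2)** Let $P=P(u)$ and $Q=Q(u)$ be the interiors of the sets where $u=+\infty$ and $u=-\infty$. Each is a smooth open set bounded by a locally finite family of disjoint complete geodesics. On these geodesics $h=0$, and $X$ is the unit normal pointing into $P$, respectively out of $Q$.

**(L3)** On $F=F(u)=N\setminus(\overline P\cup\overline Q)$, the function $u$ is a smooth solution and $\nu=(\nabla u,1)/W$. Off $\partial P\cap\partial Q$, it is continuous into $[-\infty,\infty]$, and convergence to it is locally uniform in that sense.

**(L4)** The function $u^*=\lim_{m\to\infty}(u-m)$ is a limit solution with the same field. It has $P(u^*)=P(u)$ and $Q(u^*)=N\setminus\overline{P(u)}$.

Property (L1) passes to the limit. The vertical translates of $E$ converge to $P\times\mathbb R$ in one direction and to $(N\setminus\overline Q)\times\mathbb R$ in the other. These are smooth minimizers with outer normal $(-X,h)$, which gives (L2) and (L4). It also shows that the $u_j$ are locally bounded on $F$, so (P2) applies there.

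To finish (L3), let $x\in\partial P$. If $\partial E$ meets $\{x\}\times\mathbb R$, it touches a vertical plane of $\partial P\times\mathbb R$ from one side. It then contains that plane by the strong maximum principle, so $x\in\partial Q$. Otherwise the vertical line lies in the interior of $E$, which gives continuity and uniform convergence at $x$. The case $x\in\partial Q$ is the same.

For a polygon $\Omega$, let $\mathcal S(\Omega)$ be the set of limit solutions with $H^+\subset P$ and $H^-\subset Q$. For such a solution, each component of $\partial P$ or $\partial Q$ lies in $\overline\Omega$, so it is a side or a diagonal. If the vertices of $\Omega_i$ converge to those of $\Omega$, then limits of elements of $\mathcal S(\Omega_i)$ belong to $\mathcal S(\Omega)$.

We call $\Omega$ a *Scherk polygon* if some $w\in\mathcal S(\Omega)$ has $F(w)=\Omega$.

### 3.3. Shooting

**Lemma 4.** *Let $\Omega_\tau$, $0\le\tau\le1$, be a continuous path of polygons. Let $x_\tau\in\Omega_\tau$ vary continuously and avoid the diagonals. Suppose that $x_0\in Q(u)$ for all $u\in\mathcal S(\Omega_0)$, and $x_1\in P(u)$ for all $u\in\mathcal S(\Omega_1)$. Then $u(x_\tau)=0$ for some $\tau$ and some $u\in\mathcal S(\Omega_\tau)$.*

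*Proof.* Let $\rho_\tau=\pm d(\cdot,\Omega_\tau)$ on $H^\pm(\Omega_\tau)$ and $\rho_\tau=0$ on $\overline{\Omega_\tau}$. Let $u_{j,\tau}$ solve (T) on $B=B(o,j)$ with boundary values $M_j\rho_\tau$. We claim that, if $M_j$ is large enough, then for all $\tau$
$$\pm u_{j,\tau}\ge j\quad\text{on }B\cap\{\pm\rho_\tau\ge1/j\}.\tag{2}$$

Fix one of the half-planes $H$, and put
$$d=d(\cdot,N\setminus H),\qquad \phi=d+\frac{r^2}{4j^3}-\frac1{2j},\qquad U=\overline B\cap\{\phi\ge0\}.$$
Then $U$ contains $B\cap\{d\ge1/j\}$. On $U$ we have $d\ge1/(4j)$, $\nabla\phi\ne0$, and $\nabla^2\phi\ge g_N/(2j^3)$. Hence, where $\phi>0$,
$$\mathcal M(\lambda\sqrt\phi)\ge\Big(\frac{\lambda}{4j^3}-\frac1\lambda\Big)\phi^{-1/2}\ge c$$
for a large $\lambda$ independent of $\tau$.

This barrier has infinite slope on $\{\phi=0\}$. By (P1), the minimum of $u_{j,\tau}-\lambda\sqrt\phi$ and the maximum of $u_{j,\tau}+\lambda\sqrt\phi$ over $U$ are therefore attained on $\partial B$. This proves (2).

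By (2), if $\tau_j\to\tau$, every limit of $u_{j,\tau_j}$ lies in $\mathcal S(\Omega_\tau)$. So $u_{j,0}(x_0)<0<u_{j,1}(x_1)$ for large $j$. By (P1), $u_{j,\tau}(x_\tau)$ is continuous in $\tau$, so it vanishes at some $\tau_j$. Pass to a limit and use (L3). ∎

**Lemma 5.** *Let $\xi_1,\xi_2,\xi_4$ be distinct ideal points. For either choice of labels, there is $\xi_3$ in the arc $(\xi_2,\xi_4)$ not containing $\xi_1$ such that $\xi_1\xi_2\xi_3\xi_4$ is a Scherk quadrilateral.*

*Proof.* Suppose $X$ is the unit normal along two disjoint geodesics, pointing on both out of the region between them, or on both into it. Then they cannot contain unit segments whose corresponding endpoints are within $\eta=1/(2+c)$. Indeed, the resulting quadrilateral would have area at most $\eta$, and (L1) would give $2-2\eta\le c\eta$. In particular, by (G2), the two geodesics are not asymptotic.

Let $\Omega$ be a quadrilateral and $u\in\mathcal S(\Omega)$. If a diagonal lay in $\partial P$, one of the two triangles would be disjoint from $P$. Its $+$ side and the diagonal would contradict the preceding observation. The same argument applies to $Q$. Hence $\Omega$ lies in one of $P$, $Q$, $F$.

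If $\Omega\not\subset P$, then $X$ is the outer normal on both $+$ sides. As an ideal arc labelled $-$ shrinks to a point, the $+$ sides converge to asymptotic geodesics. So $\Omega\subset P$ when that arc is short enough. Similarly, $\Omega\subset Q$ when an arc labelled $+$ is short enough.

These two cases occur as $\xi_3$ approaches the two ends of $(\xi_2,\xi_4)$. Apply Lemma 4. ∎

### 3.4. Rigidity

The next lemma is the key step. The weight $e^{cv}$ is suggested by the convexity of the weighted area in that variable; see [CN].

**Lemma 6.** *Let $\Omega$ be a polygon. Let $v,w$ be limit solutions with fields $\nu=(X,h)$ and $\mu=(Y,k)$. Suppose*
$$(\Omega\cup\Gamma^-)\cap\overline{P(v)}=\emptyset,\qquad \Gamma^-\subset\overline{Q(v)},\qquad \Gamma^+\subset\overline{P(w)}.$$
*Then $\nu=\mu$ on $(\Omega\cap F(v))\setminus\overline{P(w)}$.*

*Proof.* By (L3), $\psi=e^{cv}$ is finite and continuous on $\Omega\cup\Gamma^-$, and vanishes on $\Gamma^-$. For $\delta>0$ put
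$$\Psi=\frac{\psi}{1+\delta\psi},\qquad \Psi'=\frac{d\Psi}{dv}=\frac{c\psi}{(1+\delta\psi)^2}\le c\Psi.$$
We have $\Psi'\le C_\delta e^{-c|v|}$, and the graph has locally bounded area per unit height. Hence $\Psi\in W^{1,1}(\Omega_T)$.

Let $G$ be $\Omega$ or $\Omega\setminus\overline{P(w)}$, with outer normal $\mathbf n$. Let $Z$ be a bounded, locally Lipschitz vector field with $\langle Z,\mathbf n\rangle\le0$ on $\partial G\setminus\Gamma^-$. Since $0\le\Psi\le1/\delta$ and the cutting segments shrink, the divergence theorem gives
$$\limsup_{T\to\infty}\int_{G\cap\Omega_T}\operatorname{div}(\Psi Z)\le0.\tag{3}$$
The integrand vanishes almost everywhere off $F(v)$, so we compute on $F(v)$.

*Step 1: $\int_\Omega\psi h<\infty$.* Let $d=d(\cdot,\Gamma^+)$. Choose $d_0$ so that the $3d_0$-neighbourhoods of the $+$ sides are disjoint. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[0,d_0]$ and to $0$ beyond $2d_0$, and put $Y_0=-\chi(d)\nabla d$.

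Then $|Y_0|\le1$, and $Y_0=\mathbf n$ on $\Gamma^+$. Since $\Delta d\ge0$ on the support of $Y_0$, we have $\operatorname{div}Y_0\le C\mathbf 1_L$, where $L=\overline\Omega\cap\{d\ge d_0\}$ is compact. As $\nabla v=X/h$,
$$\langle\nabla v,X-Y_0\rangle\ge\frac{|X|(|X|-1)}h=-\frac{|X|\,h}{1+|X|}\ge-\frac h2.$$
Therefore
$$\operatorname{div}\big(\Psi(X-Y_0)\big)\ge\tfrac c2\Psi h-C\psi\mathbf 1_L.$$
Apply (3) with $G=\Omega$ and let $\delta\to0$. This proves Step 1.

*Step 2.* Since $\nu$ and $\mu$ are unit vectors,
$$\langle X,X-Y\rangle+h(h-k)=\tfrac12|\nu-\mu|^2.$$
Using (L1) and Young's inequality, we get
$$\begin{aligned}\operatorname{div}\big(\Psi(X-Y)\big)&=\Psi'\frac{|\nu-\mu|^2}{2h}+(c\Psi-\Psi')(h-k)\\&\ge\Psi'\frac{|\nu-\mu|^2}{4h}-\frac{(c\Psi-\Psi')^2}{\Psi'}\,h.\end{aligned}$$
A direct computation gives $(c\Psi-\Psi')^2/\Psi'=c(\delta\Psi)^2\psi$.

Take $G=\Omega\setminus\overline{P(w)}$. Then $\partial G\setminus\Gamma^-\subset\partial P(w)$, where $Y=\mathbf n$. So (3) applies to $Z=X-Y$ and yields
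$$\int_{G\cap F(v)}\Psi'\frac{|\nu-\mu|^2}{4h}\le c\int_\Omega(\delta\Psi)^2\psi h.$$
As $\delta\to0$, the right side tends to zero by Step 1 and dominated convergence, while $\Psi'$ increases to $c\psi>0$. ∎

**Lemma 7.** *Let $\Omega$ be a Scherk polygon, with solution $w$ and field $\mu$. Let $u$ be any limit solution, with field $\nu$.*

*(a) If $\Gamma^+\subset\overline{P(u)}$ and $P(u)$ meets $\Omega$, then $\Omega\subset P(u)$.*

*(b) Suppose $Q(u)$ contains an outer one-sided neighbourhood of $\Gamma^-$. Then either $\Omega\subset Q(u)$, or $\nu=\mu$ on $\Omega$. In particular, if $Q(u)$ meets $\Omega$, then $\Omega\subset Q(u)$.*

*Proof.* The last component of $\mu$ is positive on $\Omega$. The last component of $\nu$ vanishes on $\partial P(u)\cup\partial Q(u)$.

(a) Lemma 6, applied to the pair $(w,u)$, gives $\nu=\mu$ on $\Omega\setminus\overline{P(u)}$. By continuity, $\partial P(u)$ does not meet $\Omega$.

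(b) Suppose $\Omega\not\subset Q(u)$. Take $d$, $d_0$ and $L$ as above, with $d_0$ so small that $L$ contains a point outside $\overline{Q(u)}$. Let $u_j$ be solutions converging to $u$ and its field. The numbers $m_j=\max_Lu_j$ are bounded below. So a subsequence of $u_j-m_j$ converges to a limit solution $v$ with field $\nu$ and with $Q(v)\supset Q(u)$. Also $v\le0$ on $\Omega\cap\{d>d_0\}$.

We claim that $P(v)\cap\Omega=\emptyset$. Otherwise a geodesic $\sigma\subset\partial P(v)$ passes through some $x\in\Omega$. It meets neither $\Gamma^-$ nor $\Omega\cap\{d>d_0\}$. The distance to the $+$ side nearest $x$ is convex along $\sigma$, so it is nondecreasing on one of the two rays from $x$. That ray cannot reach this side, and it cannot reach another $+$ side without crossing $\Omega\cap\{d>d_0\}$. It therefore stays in the compact set $\overline\Omega\cap\{d\ge d(x)\}$, which is impossible.

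Thus the pair $(v,w)$ satisfies the hypotheses of Lemma 6, and $\nu=\mu$ on $\Omega\cap F(v)$. This set is nonempty, because (L3) gives $\max_Lv=0$, whereas $v=-\infty$ on $\Gamma^-$. By continuity of the fields, it has no boundary point in $\Omega$. Hence $\nu=\mu$ on $\Omega$.

In that case $\partial Q(u)$ misses $\Omega$, which gives the last assertion. ∎

### 3.5. Gluing

**Lemma 8.** *Let $\Omega_1,\Omega_2$ be disjoint Scherk polygons with fields $\mu_1,\mu_2$. Suppose they share a side $\gamma$, labelled $+$ in $\Omega_1$ and $-$ in $\Omega_2$. Then $D=\Omega_1\cup\gamma\cup\Omega_2$ is a limit of Scherk polygons with the same number of vertices, whose fields converge to $\mu_i$ locally uniformly on $\Omega_i$, for $i=1,2$.*

*Proof.* Choose a vertex of each $\Omega_i$ that is not an endpoint of $\gamma$. Move these two vertices along the ideal boundary by small amounts $s$ and $t$, respectively, with positive values enlarging the adjacent $+$ arc. Call the resulting polygon $D(s,t)$.

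For $u\in\mathcal S(D(s,t))$, Lemma 7 gives:

1. If $s<0$, then $\Omega_1\subset Q(u)$.
2. If $t>0$, then $\Omega_2\subset P(u)$.
3. If $s>0$ and $\gamma\subset\overline{P(u)}$, then $\Omega_1\subset P(u)$.

Fix $x\in\Omega_1$ off the diagonals of $D$. For small $\epsilon>0$, apply Lemma 4 to the broken line
$$(-\epsilon,-\epsilon)\to(\epsilon,-\epsilon)\to(\epsilon,\epsilon).$$
We obtain $(s,t)$ on this line and $u_\epsilon\in\mathcal S(D(s,t))$ with $u_\epsilon(x)=0$. Along a sequence $\epsilon\to0$, these converge to some $u\in\mathcal S(D)$ with $u(x)=0$. Let $\nu=(X,h)$ be its field.

By Lemma 7(b), $\nu=\mu_1$ on $\Omega_1$. So $u$ differs there by a constant from the Scherk solution, and $\gamma\subset\partial P(u)$. The limit solution $u^*$ of (L4) satisfies $\Omega_1\cup H^-(D)\subset Q(u^*)$, while $P(u^*)$ meets $\Omega_2$. Applying Lemma 7(b) to $u^*$ gives $\nu=\mu_2$ on $\Omega_2$.

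It remains to show that $F(u_\epsilon)=D(s,t)$ for small $\epsilon$ in our sequence. Every diagonal of $D$ other than $\gamma$ meets $\Omega_1\cup\Omega_2$, where $h>0$. So $\gamma$ is the only diagonal of $D(s,t)$ that can lie in $\partial P(u_\epsilon)\cup\partial Q(u_\epsilon)$. In particular, the component of $D(s,t)\setminus\gamma$ containing $x$ lies in $F(u_\epsilon)$.

If $\gamma\subset\partial Q(u_\epsilon)$, the field of $u_\epsilon$ points into $\Omega_1$ along $\gamma$. This is impossible for small $\epsilon$, since $X$ points into $\Omega_2$.

Suppose $\gamma\subset\partial P(u_\epsilon)$. Statements 1 and 3 force $s=0$, and hence $t=-\epsilon$. Then $Q(u_\epsilon^*)$ contains $\Omega_1\cup H^-(D(0,-\epsilon))$. So it contains an outer neighbourhood of each $-$ side of $\Omega_2$, and it meets $\Omega_2$. By Lemma 7(b) it contains $\Omega_2$. This contradicts the fact that $P(u_\epsilon)$ meets $\Omega_2$. ∎

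### 3.6. Conclusion

Start with a Scherk quadrilateral $\Omega^0$ with solution $w_0$. Take $o\in\Omega^0$, and measure ideal arcs by the angle at $o$.

Given a Scherk polygon and one of its sides, Lemma 5 provides a Scherk quadrilateral beyond that side, with the opposite label on it and with a vertex at the midpoint of its ideal arc. The three new arcs are each at most half as long as the old one. Lemma 8 glues the two polygons. The changes in the vertices, and in the gradient $X/h$ on a prescribed compact subset of the old polygon, are as small as we wish.

Fix $\delta>0$ and a compact set $L_0\subset\Omega^0$. Treating all sides in turn, we inductively obtain Scherk polygons $\Omega^k\ni o$, solutions $w_k$ with $w_k(o)=0$, and compact sets $L_k\subset\Omega^k$ such that:

- the longest arc of $\Omega^{k+1}$ is at most $2/3$ as long as that of $\Omega^k$;
- $|\nabla w_{k+1}-\nabla w_k|\le2^{-k}\delta$ on $L_k$;
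- $L_{k+1}=L_k\cup\overline B\big(o,\tfrac12d(o,\partial\Omega^{k+1})\big)$.

We have $d(o,\partial\Omega^k)\to\infty$. Otherwise a sequence of sides would converge to a geodesic with equal ideal endpoints. So the $L_k$ exhaust $N$, and $w_k$ converges locally in $C^1$. By (P2), the limit $u$ is an entire solution.

Finally, $|\nabla u-\nabla w_0|\le2\delta$ on $L_0$. The set $L_0$ was arbitrary, and $\nabla w_0$ is unbounded near each point of $\partial\Omega^0$. Hence infinitely many different gradients $\nabla u$ occur. ∎

## 4. Proof of Theorem 2

Constants $C$ in this section depend only on $n$ and $\Lambda$.

### 4.1. Geometry at scale $1/a$

For a large $r_0$, put $s=\int_{r_0}^ra$. Write $S_k=\{s=k\}$ and $B_k=\{s<k\}$, and let $a_k$ be the value of $a$ on $S_k$. The *scaled length* of a curve is $\int a\,dl$.

Let $\eta\in(0,1/100]$; it will be fixed in Proposition 10. If $r_0$ is large, then on $\{s\ge-10\}$ we have $c\le\varepsilon a$, $|a'|\le\eta a^2$, and, by Riccati comparison,
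$$\tfrac34a\le\nabla^2r|_{\nabla r^\perp}\le2\Lambda a.$$
In this region the following statements hold.

- We have $e^{-\eta|s-k|}\le a/a_k\le e^{\eta|s-k|}$, $\Delta s\ge\frac23a^2$, and $|\nabla^2s|\le Ca^2$.
- Radial projection $S_t\to S_k$ multiplies scaled lengths by at most $e^{-2(t-k)/3}$ if $t\ge k$, and by at most $e^{3\Lambda(k-t)}$ if $t\le k$.
- After rescaling by $a(x)$, balls of radius $5$ about points $x\in\{s\ge-2\}$ have bounded curvature and no cut points. They admit uniform $C^{1,1/2}$ harmonic charts [JK]. So Harnack, gradient and Schauder estimates hold uniformly at scale $1/a$.

For $k\ge0$ put $\omega_k=\min\{1,e^{-(s-k)/3}\}$. This function is superharmonic, and $\Delta\omega_k\le-a^2\omega_k/9$ on $\{s>k\}$. Solving Dirichlet problems on large balls, with barriers $\pm9\omega_k$, gives:

**(B)** *If $f$ is locally Hölder, vanishes on $B_k$, and satisfies $|f|\le a^2\omega_k$, then $\Delta v=f$ has a solution on $N$ with $|v|\le9\omega_k$. It satisfies $|\nabla v|\le Ca\omega_k$ on $\{s\ge0\}$.*

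### 4.2. The linear problem

**Lemma 9.** *There are an integer $\ell\ge2$ and $\theta\in[e^{-1/3},1)$, depending only on $n$ and $\Lambda$, with the following property. Let $k\ge\ell$, and let $v$ be harmonic on $B_{k+1}$ with $|v|\le1$. Then there is an entire harmonic function $U$ with*
$$|v-U|\le\theta\ \text{ on }B_k,\qquad |U|\le C\ \text{ on }N,\qquad |\nabla U|\le Ca\omega_k\ \text{ on }\{s\ge0\}.$$

*Proof.* We first use the extension and smoothing method of Anderson and Schoen [AS]. Let $\varphi:S_k\to[-1,1]$ be $(2/D)$-Lipschitz for the scaled intrinsic distance, and extend it to be constant along rays. Then $|\nabla\varphi|\le C_\ell D^{-1}a\omega_{k-\ell}$ on $\{s\ge k-\ell-3\}$, where $C_\ell$ may depend on $\ell$.

Take a partition of unity $\{\chi_i\}$ on $\{s\ge0\}$, subordinate to balls $B(x_i,1/a(x_i))$, with bounded overlap and with $|\nabla\chi_i|\le Ca$, $|\nabla^2\chi_i|\le Ca^2$. Put $\tilde\varphi=\sum\varphi(x_i)\chi_i$. If $D$ is large in terms of $\ell$, then
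$$|\tilde\varphi-\varphi|+a^{-1}|\nabla\tilde\varphi|+a^{-2}|\Delta\tilde\varphi|\le\omega_{k-\ell}\quad\text{on }\{s\ge k-\ell\}.$$
Let $\zeta(s)$ be a cutoff rising from $0$ to $1$ on $[k-\ell,k-\ell+1]$. Then $|\Delta(\zeta\tilde\varphi)|\le Ca^2\omega_{k-\ell}$, with $C$ independent of $\ell$. Correcting $\zeta\tilde\varphi$ by (B) gives an entire harmonic function $U_0$ with
$$|U_0|\le C_0,\qquad|\nabla U_0|\le Ca\omega_k,\qquad |U_0-\varphi|\le Ce^{-\ell/3}\ \text{ on }S_k,$$
where $C_0\ge1$. Fix $\ell$ so that the last bound is at most $1/2$. This fixes $D$.

Now let $E^\pm=S_k\cap\{\pm v\ge1-\beta\}$. Apply Harnack's inequality to $1-v$ along paths in $S_k$. It shows that $E^+$ and $E^-$ are at scaled intrinsic distance at least $D$ if $\beta=\beta(n,\Lambda)\in(0,1/2)$ is small. So we may choose $\varphi=\pm1$ on $E^\pm$.

Put $U=\beta U_0/(2C_0)$. Then $|v-U|\le1-\beta/(4C_0)$ on $E^\pm$, and $|v-U|\le1-\beta/2$ on the rest of $S_k$. The maximum principle finishes the proof. ∎

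**Proposition 10.** *Let $f$ be locally Hölder, with $|f|\le1$ and $f=0$ on $B_\ell$. Then $\Delta v=f$ has a solution on $N$ with*
$$|\nabla v|\le C/a\ \text{ on }\{s\ge\ell-2\},\qquad |v|\le C/a_\ell^2\ \text{ on }B_{\ell+2}.$$

*Proof.* Write $f=\sum_{k\ge\ell}f_k$, with $|f_k|\le1$ and $f_k$ supported in $\{k\le s\le k+2\}$. By (B), there is $v_k$ with
$$\Delta v_k=f_k,\qquad |v_k|\le Ca_k^{-2},\qquad|\nabla v_k|\le Ca_k^{-2}a\omega_k.$$
It is harmonic on $B_k$. Apply Lemma 9 to the successive remainders at levels $j=k-1,\dots,\ell$. This gives entire harmonic functions $U_{k,j}$ with
$$|U_{k,j}|\le Ca_k^{-2}\theta^{k-j},\qquad|\nabla U_{k,j}|\le Ca_k^{-2}\theta^{k-j}a\omega_j,$$
and
$$\Big|v_k-\sum_{i=j}^{k-1}U_{k,i}\Big|\le Ca_k^{-2}\theta^{k-j}\quad\text{on }B_j.$$

Put $\tilde v_k=v_k-\sum_{j=\ell}^{k-1}U_{k,j}$. Then $|\tilde v_k|\le Ca_k^{-2}\theta^{k-j}$ on $B_j$ for $\ell\le j\le k$. Use the interior estimate for harmonic functions where $s\le k-1$, and the gradient bounds above where $s\ge k-1$. On $\{s\ge\ell-2\}$ this gives
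$$|\nabla\tilde v_k|\le Ca\,a_k^{-2}\theta^{|s-k|}\le Ca^{-1}(e^{2\eta}\theta)^{|s-k|}.$$
Fix $\eta$ so that $e^{2\eta}\theta\le\sqrt\theta$. Then $v=\sum_k\tilde v_k$ converges locally uniformly and has the required properties. ∎

### 4.3. An exterior solution

For a tensor $T$, let $\|T\|$ be the supremum, over $x\in\{s\ge\ell\}$, of the scaled Hölder norm $\sup|T|+a(x)^{-1/2}[T]_{1/2}$ on $B(x,1/(2a(x)))$. Put
$$\|v\|_*=\|a\nabla v\|+\|\nabla^2v\|+a_\ell^2\sup_{B_{\ell+2}}|v|.$$
By Proposition 10 and Schauder estimates, if $f=0$ on $B_\ell$, then $\Delta v=f$ has a solution with $\|v\|_*\le C\|f\|$.

Let $\zeta(s)$ rise from $0$ to $1$ on $[\ell,\ell+1]$, and set
$$\mathcal Nv=\zeta\,\frac{\nabla^2v(\nabla v,\nabla v)}{1+|\nabla v|^2}.$$
Take $v_0=0$, and choose $v_1$ with $\Delta v_1=c\zeta$ and $\|v_1\|_*\le C_1c$. Since $c\le\varepsilon a$, for small $\varepsilon$ we have
$$\|\mathcal Nv-\mathcal Nv'\|\le C\varepsilon^2\|v-v'\|_*\quad\text{whenever }\|v\|_*,\|v'\|_*\le2C_1c.$$
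Define $v_{i+1}$ by solving
$$\Delta(v_{i+1}-v_i)=\mathcal Nv_i-\mathcal Nv_{i-1}$$
with the linear estimate above. For small $\varepsilon$, each increment has at most half the norm of the previous one. The limit $v$ satisfies
$$\|v\|_*\le2C_1c,\qquad \mathcal Mv=c\ \text{ on }\{s\ge\ell+1\}.$$

### 4.4. Filling in the interior

Put $m=c/a_\ell^2$. In (1), choose $q$ with $\Delta r\ge1/q$ everywhere and $q=2/a$ for large $r$. For large $r$ we have $p'\le-c$ wherever $p\ge4c/a$, whereas $(4c/a)'\to0$. So eventually $p\le4c/a$, and we may assume that $r_0$ lies in this range. The subsolution $V$ then increases by at most $Cm$ from $S_{\ell+1}$ to $S_{\ell+2}$.

By (P1), every solution $u$ on $\overline{B_{\ell+2}}$ therefore satisfies
$$\min_{S_{\ell+2}}u-Cm\le u\le\max_{S_{\ell+2}}u\quad\text{on }S_{\ell+1}.\tag{4}$$

Let $\phi=\lambda m\,e^{-(s-\ell)/3}$, where $\lambda=\lambda(n,\Lambda)\ge1$ is chosen below. On $\{s\ge\ell+1\}$,
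$$a^2\phi\le\lambda c,\qquad a|\nabla\phi|+|\nabla^2\phi|\le Ca^2\phi,\qquad\Delta\phi\le-a^2\phi/9.$$
It follows that
$$|\mathcal M(v\pm\phi)-c\mp\Delta\phi|\le C\lambda^2\varepsilon^2a^2\phi.$$
Once $\lambda$ is fixed, we take $\varepsilon$ so small that $\mathcal M(v+\phi)\le c\le\mathcal M(v-\phi)$ in this region.

For $R>\ell+2$, let $u_R$ solve (T) on $B_R$ with boundary values $v$. We claim that
$$|u_R-v|\le\phi\quad\text{on }\{\ell+1\le s\le R\}.\tag{5}$$
Otherwise, for one choice of sign, $\pm(u_R-v)-\phi$ has a positive maximum on this annulus. By (P1) it is attained at some $x\in S_{\ell+1}$. Since $e^{-1/3}-e^{-2/3}>1/5$, every $y\in S_{\ell+2}$ then satisfies
$$\pm\big(u_R(x)-u_R(y)\big)\ge\phi(x)-\phi(y)-4C_1m\ge(\lambda/5-4C_1)m.$$
For large $\lambda$ this contradicts (4). So (5) holds.

By (5), and by comparison with constants and with $V$ on $B_{\ell+1}$, the $u_R$ are locally uniformly bounded. By (P2), a subsequence converges to an entire solution. ∎

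## References

[AS] M. Anderson, R. Schoen, *Positive harmonic functions on complete manifolds of negative curvature*, Ann. of Math. 121 (1985).

[AW] S. Altschuler, L. Wu, *Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle*, Calc. Var. 2 (1994).

[CHH] J.-B. Casteras, E. Heinonen, I. Holopainen, *Dirichlet problem for $f$-minimal graphs*, J. Anal. Math. 138 (2019).

[CHHL] J.-B. Casteras, E. Heinonen, I. Holopainen, J. H. de Lira, *Translating solitons over Cartan–Hadamard manifolds*, J. Geom. Anal. 33 (2023), 163.

[CN] A. Cesaroni, M. Novaga, *Long-time behavior of the mean curvature flow with periodic forcing*, Comm. PDE 38 (2013).

[CR] P. Collin, H. Rosenberg, *Construction of harmonic diffeomorphisms and minimal graphs*, Ann. of Math. 172 (2010).

[CSS] J. Clutterbuck, O. Schnürer, F. Schulze, *Stability of translating solutions to mean curvature flow*, Calc. Var. 29 (2007).

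[EO] P. Eberlein, B. O'Neill, *Visibility manifolds*, Pacific J. Math. 46 (1973).

[FR] A. Folha, H. Rosenberg, *Entire constant mean curvature graphs in $\mathbb H^2\times\mathbb R$*, arXiv:1905.13690.

[GHLM] E. Gama, E. Heinonen, J. H. de Lira, F. Martín, *Jenkins–Serrin graphs in $M\times\mathbb R$*, arXiv:1806.02414.

[Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.

[GR] J. Gálvez, H. Rosenberg, *Minimal surfaces and harmonic diffeomorphisms from the complex plane onto certain Hadamard surfaces*, Amer. J. Math. 132 (2010).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977).

[HMW] D. Hoffman, F. Martín, B. White, *Scherk-like translators for mean curvature flow*, arXiv:1903.04617.

[JK] J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982).

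[LM] J. H. de Lira, F. Martín, *Translating solitons in Riemannian products*, J. Differential Equations 266 (2019).

[So] B. Solomon, *On foliations of $\mathbb R^{n+1}$ by minimal hypersurfaces*, Comment. Math. Helv. 61 (1986).

[SX] J. Spruck, L. Xiao, *Complete translating solitons to the mean curvature flow in $\mathbb R^3$ with nonnegative mean curvature*, Amer. J. Math. 142 (2020).

[W] X.-J. Wang, *Convex solutions to the mean curvature flow*, Ann. of Math. 173 (2011).

[Z] H. Zhou, *Generalized solutions to the Dirichlet problem of translating mean curvature equations*, arXiv:1902.01512.
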